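\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}
\title{\textbf{Positons and breather-positons of arbitrary order in the coupled Hirota equation: asymptotic resolution and critical eigenvalues}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the far field of degenerate solutions of the $n$-component coupled Hirota equation, for any number of eigenvalues of any orders, on the zero background and on plane waves. The estimates hold uniformly in all directions of the $(x,t)$-plane. On the zero background we obtain the position, phase and polarization of every constituent soliton, and a criterion for elastic collisions. On a plane wave, each regular arm of an $N$th order breather-positon splits into $N$ explicit fundamental waves whose distances grow like $\log|t|$. We then show that this law fails at critical eigenvalues, which exist for an open set of two-component backgrounds. There the spacing is halved if $N$ is odd. If $N$ is even, the waves form pairs whose members separate like $\log\log|t|$, apart from a central pair, present when $N\equiv2\pmod4$, which stays bound. In particular, there are second order breather-positons that never split.
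\end{abstract}
\maketitle

\section{Introduction}
When several eigenvalues of a multi-soliton solution merge, the limit mixes exponential and polynomial terms. Such degenerate solutions are called multiple-pole solitons or, after Matveev's work on the KdV equation \cite{Mat}, smooth positons. Their counterparts on a plane wave are called breather-positons. Determinant formulas for them are easy to write down, but the waves they contain are hard to read off.

For the nonlinear Schr\"odinger (NLS) equation, Zakharov and Shabat \cite{ZS} found that a double pole describes two solitons at a logarithmically growing distance. Olmedilla \cite{Olm} conjectured the behaviour at every order, and Schiebold \cite{Sch} proved it. For the scalar Hirota equation, low orders were treated in \cite{CF}, and arbitrary orders with several eigenvalues by Zhang and Ling \cite{ZL}. These theorems concern one component and the zero background. On plane waves or with several components, the long time analyses known to us are of second or third order, for example \cite{WGY,SOC}. The large order limit studied in \cite{BB,LZ} is a different problem.

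Short pulses with several polarizations are modelled by the coupled Hirota (CH) equation \cite{TP},
\begin{equation}\label{CH}
iq_t+\tfrac12q_{xx}+|q|^2q+i\alpha\left(q_{xxx}+3|q|^2q_x+3(q^\dagger q_x)q\right)=0,
\end{equation}
where $q(x,t)\in\mathbb C^n$ and $\alpha$ is real. For $\alpha=0$ this is the Manakov system \cite{Man}. For simple eigenvalues, the collision law of Manakov solitons is well understood \cite{Tsu,CZ,HLS}, and resonant three-breather interactions are known for both equations \cite{GR,BW}. Higher order solutions were constructed in \cite{SY,WLC,VMP}. We have not seen the full text of \cite{VMP} and claim no priority over it for a single positon on the zero background.

Our starting point is the paper of Monisha, Vishnu Priya and Senthilvelan \cite{MVS} on the case $n=2$. They found the logarithmic displacement of a second order positon of constant polarization. They also constructed positon-soliton hybrids and second order breather-positons, and described their interactions from plots. Here we prove one asymptotic theorem, with error bounds, for all three families and all orders (Theorem~\ref{main}). On the zero background it gives a complete collision law (Theorem~\ref{zero}).

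On a plane wave, an $N$th order solution is concentrated near finitely many rays, which we call arms. A regular arm carries $N$ fundamental waves, and we compute each of them (Theorem~\ref{reg}). There are also critical arms, which cannot occur on the zero background and on which the splitting law of \cite{Sch,ZL} is false. Theorem~\ref{crit} gives the law that replaces it, and Theorem~\ref{exist} shows that such arms occur for $n=2$. To our knowledge these plane wave results are new. Terms in $\log\log t$ have appeared before, as corrections for two-solitons of a non-integrable system \cite{MN}.

We borrow three classical ideas: the encoding of dressing matrices by subspaces \cite{SW,Dym}, the method of dominant exponentials \cite{Kod}, and the Pad\'e approximants of $e^z$ \cite{BG}. Distant waves are removed through the limits of their Darboux matrices, as in \cite{CZ,ZL}. The new step is Lemma~\ref{split}, where the Pad\'e approximants supply an almost orthogonal basis, so that no determinant has to be expanded.

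Section 2 sets up the generalized Darboux transformation (GDT) and proves the main theorem. Sections 3 and 4 treat the zero and plane wave backgrounds. Section 5 summarizes the results and states what remains open.

\section{Generalized Darboux transformation}
\subsection{Solution formula}
For $y=(u,w)\in\mathbb C\oplus\mathbb C^n$, we write the Lax pair of Eq.~\eqref{CH} as
\begin{equation}\label{Lax}
\begin{aligned}
u_x&=i\lambda u-q^\dagger w,\qquad w_x=qu,\\
u_t&=-\tfrac i2(u_{xx}+2|q|^2u)-\alpha\left(u_{xxx}+3|q|^2u_x+3(q_x^\dagger q)u\right),\\
w_t&=-\tfrac i2(qu_x-q_xu)-\alpha\left(qu_{xx}-q_xu_x+q_{xx}u+3|q|^2qu\right).
\end{aligned}
\end{equation}
Eliminating the $x$-derivatives of $u$ gives the usual matrix form, cubic in $\lambda$. For $n=2$ and up to a scalar gauge, it is the complex conjugate of the pair in \cite{WLC,MVS}, whose spectral parameter is $4\alpha\bar\lambda$. We place all eigenvalues in the upper half-plane. The symmetry $q(x,t)\mapsto\bar q(-x,-t)$ transfers the results to the lower one.

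For $\eta_0=\im\lambda_0>0$ and a vector $y\neq0$, put
\begin{equation}\label{T}
T_{\lambda_0,y}(\lambda)=I-\frac{2i\eta_0}{\lambda-\bar\lambda_0}P_y,\qquad P_y=\frac{yy^\dagger}{|y|^2}.
\end{equation}
We use the classical Darboux theorem \cite{TU,WLC}: if $y=(u,w)\ne0$ solves \eqref{Lax} at $\lambda_0$ for a solution $q$ of \eqref{CH}, then $q+2\eta_0w\bar u/|y|^2$ solves \eqref{CH}, and $T_{\lambda_0,y}$ maps solutions of the old Lax pair to solutions of the new one.

A \emph{germ} at $\lambda_0$ is a function holomorphic near $\lambda_0$. A \emph{local coordinate} is a scalar germ with a simple zero there. The data of the GDT \cite{GLL} are distinct eigenvalues $\lambda_p=\xi_p+i\eta_p$, $1\le p\le L$, orders $N_p\ge1$, and germs $y_p$ at $\lambda_p$ that solve \eqref{Lax} for a seed $q_0$, with $y_p(\lambda_p)\neq0$. We put $N_*=\max N_p$.

A \emph{step} on $y_p$ multiplies all germs by $T_{\lambda_p,y_p(\lambda_p)}$ and then divides the $p$th germ by $\lambda-\lambda_p$. If $y$ and $y'$ are the old value and derivative of that germ at $\lambda_p$, its new value is
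\begin{equation}\label{step}
\frac{y}{2i\eta_p}+(I-P_y)y'\neq0.
\end{equation}
Steps can therefore be repeated. Making $N_p$ steps on each $y_p$ gives a smooth solution $q$ of \eqref{CH} on $\mathbb R^2$.

We now express $q$ through a subspace. Let $[f]$ be the principal part of $f$, summed over the poles in the upper half-plane if there are several. For a germ $y$ with $y(\lambda_0)\neq0$ and a local coordinate $\varepsilon$, define
\[
K_N(y)=\spn\{[\varepsilon^{-\ell}y]:1\le\ell\le N\}.
\]
This $N$-dimensional space depends only on $y$ modulo $\varepsilon^N$. It is independent of the choice of $\varepsilon$, and is unchanged when $y$ is multiplied by a nonvanishing scalar germ. We use the inner product $\langle f,g\rangle=\frac1{2\pi}\int_{\mathbb R}f^\dagger g\,d\lambda$. For a finite-dimensional space $K$ of principal parts with orthonormal basis $f_\ell$, put
\[
\cS(K)=\sum_\ell w_\ell\bar u_\ell,\qquad (u_\ell,w_\ell)=\lim_{\lambda\to\infty}\lambda f_\ell(\lambda).
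\]
This is a linear function of the orthogonal projector $P_K$, so it does not depend on the basis.

\begin{lemma}\label{sub}
If $y=(u,w)\neq0$ is a vector with $y/(\lambda-\lambda_0)\in K$, and $T=T_{\lambda_0,y}$, then
\begin{equation}\label{peel}
\cS(K)=2\eta_0w\bar u/|y|^2+\cS([TK]).
\end{equation}
Consequently the GDT gives $q=q_0+\cS\big(\bigoplus_pK_{N_p}(y_p)\big)$.
\end{lemma}
\begin{proof}
Let $f_0=y/(\lambda-\lambda_0)$. By residues, $\|f_0\|^2=|y|^2/(2\eta_0)$ and $\langle f_0,f\rangle=-iy^\dagger f(\bar\lambda_0)$ for $f\in K$. If $f\perp f_0$, then $Tf$ has no pole at $\bar\lambda_0$, so $[Tf]=Tf$. Also $[Tf_0]=0$. Since $T$ is unitary on $\mathbb R$ and $T(\infty)=I$, it maps an orthonormal basis of the complement of $f_0$ in $K$ to one of $[TK]$, and it preserves $\lim\lambda f$. This proves \eqref{peel}.

A step on $y_p$ sends $K_{N_p}(y_p)$ to the space $K_{N_p-1}$ of the new germ. It sends every other summand to the space of the same order of its new germ. The last claim follows by induction.
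\end{proof}

All spaces below lie in one finite-dimensional space. For $\dim K=\dim K'$ we use the gap $d(K,K')=\|P_K-P_{K'}\|$, which is the largest distance from a unit vector of $K'$ to $K$. It has three immediate properties.
\begin{itemize}
\item[(G1)] $|\cS(K)-\cS(K')|\le C\,d(K,K')$.
\item[(G2)] $d(AK,AK')\le\|A\|\|A^{-1}\|\,d(K,K')$ for invertible $A$. Thus, at the cost of a constant, we may change the inner product and estimate direct sums over $p$ term by term.
\item[(G3)] If $K'$ has a basis $f_\ell$ with $\|\sum x_\ell f_\ell\|^2\ge\sum|x_\ell|^2$, and each $f_\ell$ is within $\delta$ of $K$, then $d(K,K')\le\delta\sqrt{\dim K}$.
\end{itemize}

\subsection{Eigenfunctions of the seed}
Let $c\in\mathbb C^n$ and let $\bk=\operatorname{diag}(k_1,\dots,k_n)$ be real. We take the seed $q_0=D_0c$, where
\[
D_0=e^{i(\bk x-\Omega(-\bk)t)},\qquad
\Omega(\chi)=\alpha\chi^3+\tfrac12\chi^2-3\alpha|c|^2\chi-|c|^2+3\alpha c^\dagger\bk c.
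\]
The zero background is the case $c=0$, $\bk=0$. Put
\[
H(\lambda)=\begin{pmatrix}\lambda&ic^\dagger\\-ic&-\bk\end{pmatrix},\qquad
\Lambda(\chi)=\chi-c^\dagger(\chi+\bk)^{-1}c.
\]
If $Hv=\chi v$ with $v=(u,w)$, then $|v|^2\im\chi=|u|^2\im\lambda$. Hence eigenvectors are of two kinds.
\begin{itemize}
\item \emph{First kind:} $\im\chi>0$, $\Lambda(\chi)=\lambda$, and $v$ is a multiple of $v(\chi)=(1,-i(\chi+\bk)^{-1}c)$.
\item \emph{Second kind:} $\chi$ is real and $v=(0,h)$, with $(\chi+\bk)h=0$ and $c^\dagger h=0$.
\end{itemize}
In both cases, substitution shows that $\operatorname{diag}(1,D_0)\,e^{i(\chi x+\Omega(\chi)t)}v$ solves \eqref{Lax}. Our first assumption excludes the finitely many rogue wave eigenvalues, as is also done in \cite{MVS}.
\begin{itemize}
\item[(A1)] The roots of $\Lambda(\chi)=\lambda_p$ are simple.
\end{itemize}
The vectors of the second kind span a fixed reducing subspace of $H$. On its complement the characteristic equation is $\Lambda(\chi)=\lambda$. So $H$ is diagonalizable near $\lambda_p$, with holomorphic and distinct eigenvalue \emph{branches} $\chi_{pa}(\lambda)$, and every admissible germ has the form
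\begin{equation}\label{yp}
y_p=\operatorname{diag}(1,D_0)\sum_ae^{\theta_{pa}}v_{pa}(\lambda),\qquad
\theta_{pa}=i\left(\chi_{pa}x+\Omega(\chi_{pa})t\right).
\end{equation}
Here the $v_{pa}$ are germs of eigenvectors, and terms that vanish identically are omitted. Define $\pi_{pa}\in\mathbb R^2$ by $\re\theta_{pa}(\lambda_p;x,t)=\pi_{pa}\cdot(x,t)$. We assume further, for each $p$:
\begin{itemize}
\item[(A2)] $v_{pa}(\lambda_p)\neq0$ for every term of \eqref{yp}.
\item[(A3)] The points $\pi_{pa}$ are distinct, and no side of their convex hull contains three of them.
\end{itemize}
Since $D_0$ is unitary and independent of $\lambda$, Lemma~\ref{sub} gives
\begin{equation}\label{sol}
q=D_0\Big(c+\cS\Big(\bigoplus_p\mathcal K_p\Big)\Big),\qquad
\mathcal K_p=K_{N_p}\Big(\sum_ae^{\theta_{pa}}v_{pa}\Big).
\end{equation}

The next lemma shows that steps on single eigenvectors only change the phases of the background.

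\begin{lemma}\label{sat}
Given integers $N_{pa}\ge0$, make $N_{pa}$ steps on each germ $v_{pa}$, in any order, and let $T$ be the product of the matrices used. Put
\begin{equation}\label{B}
B(\chi)=\prod\left(\frac{\chi-\chi_{pa}(\lambda_p)}{\chi-\overline{\chi_{pa}(\lambda_p)}}\right)^{N_{pa}},\qquad\tilde c=B(-\bk)^{-1}c,
\end{equation}
where the product runs over the branches of the first kind. Let $\tilde v(\chi)$ and $\tilde H$ be formed with $\tilde c$. Then:
\begin{itemize}
\item[(a)] $T(\Lambda(\chi))v(\chi)=B(\chi)\tilde v(\chi)$. On vectors of the second kind, only the steps of the second kind act.
\item[(b)] $(\lambda-\lambda_p)^{-N_{pa}}Tv_{pa}$ is a nonvanishing germ of eigenvectors of $\tilde H$ for the branch $\chi_{pa}$.
\item[(c)] If $K\supset\bigoplus_{p,a}K_{N_{pa}}(v_{pa})$, then $c+\cS(K)=\tilde c+\cS([TK])$.
\end{itemize}
\end{lemma}
\begin{proof}
By induction it suffices to consider one step. Eigenvectors of different kinds are orthogonal, and partial fractions give
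\begin{equation}\label{inner}
v(\chi_0)^\dagger v(\chi)=\frac{\Lambda(\chi)-\overline{\Lambda(\chi_0)}}{\chi-\bar\chi_0}.
\end{equation}
For a step with $y=v(\chi_0)$ we have $|y|^2=\eta_0/\im\chi_0$, and therefore
\[
c+2\eta_0w\bar u/|y|^2=(\bar\chi_0+\bk)(\chi_0+\bk)^{-1}c=\tilde c.
\]
This multiplies $c$ by a unimodular number on each eigenspace of $\bk$. It thus preserves $\Lambda$ and the vectors of the second kind, which $T$ fixes. By \eqref{inner},
\[
Tv(\chi)=v(\chi)-\frac{\chi_0-\bar\chi_0}{\chi-\bar\chi_0}v(\chi_0)=\frac{\chi-\chi_0}{\chi-\bar\chi_0}\tilde v(\chi).
\]
A step with $y=(0,h)$ leaves $c$ unchanged, preserves the eigenspace containing $y$, and fixes all other eigenvectors. This proves (a).

The germ on which the step is made stays nonzero by \eqref{step}. The other germs stay nonzero because $T$ is singular only at $\lambda_0$, with kernel $\mathbb Cy$. This gives (b), and (c) follows from \eqref{peel}.
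\end{proof}

\subsection{Asymptotic behaviour at arbitrary order}
Let $1\le m\le N$ and write $N=Mm+\rho$ with $0\le\rho<m$. For integers $|j|\le M$ define the \emph{cluster sizes}
\begin{equation}\label{sizes}
s_j=\begin{cases}\rho,&M-j\text{ even},\\ m-\rho,&M-j\text{ odd}.\end{cases}
\end{equation}
Their sum is $N$. Let $J=\{j:s_j>0\}$. Consecutive elements of $J$ differ by $2\sigma$, where $\sigma=1$ if $\rho=0$ and $\sigma=\frac12$ otherwise. For $j\in J$ put
\[
N_j^-=\sum_{j'<j}s_{j'},\quad N_j^+=\sum_{j'>j}s_{j'},\quad
\mu=\Big\lfloor\frac{M-j}2\Big\rfloor,\quad\nu=\Big\lfloor\frac{M+j}2\Big\rfloor,
\]
and $\kappa_j=(-1)^\mu\mu!/\nu!$. Note that $j=\nu-\mu$. For $m=1$ there are $N$ clusters of size one, with $\mu+\nu=N-1$, $N_j^-=\nu$ and $N_j^+=\mu$.

\begin{lemma}\label{split}
Fix germs $v_a,v_b$ that are linearly independent at $\lambda_0$, and a local coordinate $\varepsilon$. Let $|R|\ge2$ and $E\neq0$. Let $G$ be a scalar germ such that the first $N$ Taylor coefficients of $G$ and $1/G$ are bounded by $\Gamma$. Choose $j\in J$ minimizing $\big|\log|ER^j|\big|$, and put
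\begin{align}
\hat y&=\varepsilon^{-N_j^-}v_a+\kappa_jR^jEG\,\varepsilon^{-N_j^+}v_b,\label{yhat}\\
K^{(j)}&=K_{N_j^-}(v_a)\oplus K_{N_j^+}(v_b)\oplus\spn\{[\varepsilon^{-\ell}\hat y]:1\le\ell\le s_j\}.\notag
\end{align}
Then, with $C$ independent of $R$, $E$ and $G$,
\[
d\left(K_N(v_a+EGe^{R\varepsilon^m}v_b),\,K^{(j)}\right)\le C\,\Gamma^2|R|^{-\sigma}.
\]
\end{lemma}
\begin{proof}
By (G2) we may declare the vectors $f_{a,\ell}=[\varepsilon^{-\ell}v_a]$ and $f_{b,\ell}=[\varepsilon^{-\ell}v_b]$, $1\le\ell\le N$, orthonormal. Consider the map that fixes each $f_{a,\ell}$ and sends $f_{b,\ell}$ to $[\varepsilon^{-\ell}Gv_b]$. It and its inverse have norm at most $C\Gamma$, and it carries the two spaces for $G=1$ to those for $G$. So we may assume $G=1$. Write $K=K_N(v_a+Ee^{R\varepsilon^m}v_b)$.

For the moment let $j\in J$ be arbitrary. The Pad\'e polynomials
\[
P(z)=\sum_{k=0}^\mu\binom\mu k(\mu+\nu-k)!\,(-z)^k,\qquad
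Q(z)=\sum_{k=0}^\nu\binom\nu k(\mu+\nu-k)!\,z^k
\]
satisfy $P(z)e^z-Q(z)=O(z^{\mu+\nu+1})$ \cite{BG}. Their leading coefficients are $(-1)^\mu\nu!$ and $\mu!$.

Let $\rho_j=0$ if $M-j$ is even, and $\rho_j=\rho$ if it is odd. Then $\mu+\nu$ equals $M$ or $M-1$ respectively, and $N_j^-=m\nu+\rho_j$, $N_j^+=m\mu+\rho_j$. For $1\le\ell\le s_j$ put $\tau=m(\mu+\nu)+\rho_j+\ell$. In both cases $\tau\le N$ and $\tau\le m(\mu+\nu+1)$. The first inequality shows that $K$ contains the left side of
\[
\big[\varepsilon^{-\tau}P(R\varepsilon^m)(v_a+Ee^{R\varepsilon^m}v_b)\big]
=[\varepsilon^{-\tau}P(R\varepsilon^m)v_a]+E[\varepsilon^{-\tau}Q(R\varepsilon^m)v_b],
\]
and the second gives the equality. After division by $(-1)^\mu\nu!R^\mu$, this vector differs by $O((1+|g_j|)/|R|)$ from
\[
F_{j\ell}=f_{a,N_j^-+\ell}+g_jf_{b,N_j^++\ell},\qquad g_j=\kappa_jR^jE.
\]
Each basis vector occurs in exactly one of the $N$ vectors $F_{j\ell}$, so these are orthogonal. Applying (G3) to their normalizations shows that $K$ is within $C/|R|$ of their span, uniformly in $E$.

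Now let $j$ be the minimizer. Then $|g_{j'}|\le C|R|^{-\sigma}$ for $j'<j$, and $|g_{j'}|^{-1}\le C|R|^{-\sigma}$ for $j'>j$. Replacing $F_{j'\ell}$ by its $a$-part in the first case and by its $b$-part in the second moves the span by $O(|R|^{-\sigma})$. The result is $K^{(j)}$.
\end{proof}

We apply this along an arbitrary ray. Fix a basis $\be,\be'$ of $\mathbb R^2$ and write $(x,t)=r\be+X\be'$. The usual choice is $\be=\pm(V,1)$, $\be'=(1,0)$, for which $r=|t|$ and $X=x-Vt$.

If a single branch $a$ maximizes $\pi_{pa}\cdot\be$, we call $p$ \emph{passive} and put $N_{pa}=N_p$. Otherwise, by (A3), exactly two branches $a,b$ do so. We then call $p$ \emph{active}, and call the ray through $\be$ an \emph{arm} of $p$. The arms are the outer normals to the sides of the hull in (A3). For active $p$ put
\[
\varphi_p=\theta_{pb}-\theta_{pa},\qquad E_p=e^{\varphi_p(\lambda_p;x,t)},\qquad
\psi_p(\lambda)=\varphi_p(\lambda;\be')-\varphi_p(\lambda_p;\be').
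\]
Then $\log|E_p|$ is a nonzero constant multiple of $X$.

The \emph{index} $m_p$ of the arm is the smaller of $N_p$ and the multiplicity of the zero of $\varphi_p(\lambda;\be)-\varphi_p(\lambda_p;\be)$ at $\lambda_p$. The arm is \emph{regular} if $m_p=1$ and \emph{critical} otherwise. Choose a local coordinate with
\begin{equation}\label{eps}
\varphi_p(\lambda;\be)-\varphi_p(\lambda_p;\be)=\varepsilon_p^{m_p}+O(\varepsilon_p^{N_p}).
\end{equation}
An $m_p$th root of the left side serves if the multiplicity equals $m_p$, and any coordinate serves otherwise. Let $j_p$ and $\hat y_p$ be given by Lemma~\ref{split} with
\[
N=N_p,\quad m=m_p,\quad\varepsilon=\varepsilon_p,\quad R=r,\quad E=E_p,\quad G=e^{X\psi_p}.
\]
Put $N_{pa}=N_{j_p}^-$, $N_{pb}=N_{j_p}^+$ and $s(p)=s_{j_p}$. Set all remaining numbers $N_{pa}$ to zero, and take $T$ and $\tilde c$ from Lemma~\ref{sat}. Only finitely many $T$ and $\tilde c$ arise as $(x,t)$ varies.

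\begin{theorem}\label{main}
Assume (A1)--(A3). For every basis $\be,\be'$ there are $\delta,C>0$ such that, for $r\ge2$ and $|X|\le\delta r$,
\begin{equation}\label{est}
\Big|\,q-D_0\Big(\tilde c+\cS\Big(\bigoplus_{p\ \mathrm{active}}K_{s(p)}(T\hat y_p)\Big)\Big)\Big|\le C\,\frac{(\log r)^{2N_*-2}}{r^{\sigma}}.
\end{equation}
Here $\sigma=1$ if $m_p$ divides $N_p$ for every active $p$, and $\sigma=\frac12$ otherwise. If no $p$ is active, $q-D_0\tilde c$ is exponentially small in $r$.
\end{theorem}

Finitely many such sectors cover the plane outside a bounded set, so the theorem describes the whole far field. It says that an arm splits into clusters of orders $s_j$ near the curves $\log|E_p|=-j\log r$.

\begin{proof}
\emph{Removing the small exponentials.} Choose $\delta$ so small that, in the sector, each branch that is not maximal at $\be$ has real exponent at least $\delta'r$ below the largest one, for some $\delta'>0$. At a given point, divide the germ in \eqref{sol} by the exponential of the largest branch $a$. Declare the vectors $[(\lambda-\lambda_p)^{-\ell}v_{pa'}]$ of all branches $a'$ orthonormal. The natural basis of $\mathcal K_p$ then has the identity matrix as its $a$-block, and the non-maximal branches contribute $O(r^{N_p}e^{-\delta'r})$.

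By (G3), these branches can be deleted with an exponentially small error. So we may replace $\mathcal K_p$ by $K_{N_p}(v_{pa})$ for passive $p$, and by $K_{N_p}(v_{pa}+e^{\varphi_p}v_{pb})$ for active $p$.

\emph{Near an arm.} Let $p$ be active and $\big|\log|E_p|\big|\le N_p\log r$, so that $X=O(\log r)$. By \eqref{eps}, $e^{\varphi_p}\equiv E_pG\exp(r\varepsilon_p^{m_p})$ modulo $\varepsilon_p^{N_p}$. Lemma~\ref{split} applies with $\Gamma=C(\log r)^{N_p-1}$. It replaces our space by $K^{(j_p)}$, with the error in \eqref{est}.

\emph{Away from the arm.} Let $\log|E_p|<-N_p\log r$. Then $j=j_p$ is the largest element of $J$, so $N_j^+=0$ and $j\le\nu\le N_j^-=N_p-s_j$. Hence the first $N_p$ Taylor coefficients of $e^{\varphi_p}$ and the first $s_j$ of $r^jE_pG$ are all $O(r^{N_p-1}|E_p|)=O(1/r)$. By (G3), both our space and $K^{(j)}$ are within $O(1/r)$ of $K_{N_p}(v_{pa})$. If $\log|E_p|>N_p\log r$, divide by the coefficient of $v_{pb}$ and exchange the roles of $a$ and $b$.

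\emph{Reduction.} By (G1) and (G2), we may now replace $\bigoplus\mathcal K_p$ in \eqref{sol} by
\[
K^\infty=\bigoplus_{p\ \mathrm{passive}}K_{N_p}(v_{pa})\oplus\bigoplus_{p\ \mathrm{active}}K^{(j_p)}.
\]
By Lemma~\ref{sat}(b), each $T\hat y_p$ is a nonvanishing germ and $[TK^\infty]=\bigoplus K_{s(p)}(T\hat y_p)$. Lemma~\ref{sat}(c) then gives \eqref{est}.
\end{proof}

\section{Solutions on the zero background}
For $c=0$ and $\bk=0$ we take
\[
y_p=(e^\theta,h_p(\lambda)),\qquad\theta=i\left(\lambda x+(\tfrac12\lambda^2+\alpha\lambda^3)t\right),
\]
where $h_p$ is any $\mathbb C^n$-valued germ with $h_p(\lambda_p)\ne0$. Assumptions (A1)--(A3) hold automatically. The positons of \cite{MVS} have constant $h_1$, and are therefore scalar solutions multiplied by a fixed vector.

With $\varphi_p=-\theta$ we find $\log|E_p|=\eta_p(x-V_pt)$ and $\partial_\lambda\varphi_p(\lambda_p;V_p,1)=\beta_p$, where
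\[
V_p=-\xi_p-\alpha(3\xi_p^2-\eta_p^2),\qquad\beta_p=\eta_p(1+6\alpha\xi_p+2i\alpha\eta_p).
\]
Since $\beta_p$ never vanishes, all arms are regular.

\subsection{Positon solutions}
Suppose that the $V_p$ are distinct. Fix the sign of $t$ and number the positons from left to right, so that $V_1t<\dots<V_Lt$. Using the $n\times n$ matrices \eqref{T} on the germs $h_1,\dots,h_L$, make $N_1$ steps on $h_1$, then $N_2$ steps on $h_2$, and so on. For $0\le\mu<N_p$, let $h_{p\mu}$ be the value at $\lambda_p$ of the $p$th germ just before its $(\mu+1)$st step.

\begin{theorem}\label{zero}
As $|t|\to\infty$ with the chosen sign, uniformly in $x\in\mathbb R$,
\[
q=\sum_{p=1}^L\sum_{\mu=0}^{N_p-1}\frac{2\eta_pW_{p\mu}}{1+|W_{p\mu}|^2}+O\left(\frac{(\log|t|)^{2N_*-2}}{|t|}\right),
\]
where, with $\nu=N_p-1-\mu$,
\[
W_{p\mu}=(-1)^\mu\frac{\mu!}{\nu!}(2i\eta_p)^\nu(\beta_pt)^{\nu-\mu}e^{-\theta(\lambda_p)}
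\prod_{p'>p}\left(\frac{\lambda_p-\bar\lambda_{p'}}{\lambda_p-\lambda_{p'}}\right)^{N_{p'}}h_{p\mu}.
\]
\end{theorem}
\begin{proof}
On the ray $x=V_pt$ only $p$ is active. The branch $(0,h_{p'})$ dominates for $p'<p$, and the branch $(1,0)$ dominates for $p'>p$. We may take $r\varepsilon_p=\beta_pt(\lambda-\lambda_p)+\cdots$.

In the cluster $j=\nu-\mu$, Lemma~\ref{sat} gives $T(1,0)=(B(\lambda),0)$, where $B$ has a zero of order $\nu$ at $\lambda_p$ and of order $N_{p'}$ at each $\lambda_{p'}$ with $p'>p$. It also shows that $(\lambda-\lambda_p)^{-\mu}T(0,h_p)$ equals $(0,h_{p\mu})$ at $\lambda_p$. By \eqref{yhat}, $T\hat y_p$ at $\lambda_p$ is proportional to $(1,W_{p\mu})$. So the approximation in \eqref{est} is the $(p,\mu)$ term of the sum.

By the choice of $j$, the other terms with the same $p$ are $O(1/|t|)$. After shrinking the sector, the terms with a passive index are exponentially small. The latter also holds in sectors without an active index, and a finite cover by sectors completes the proof.
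\end{proof}

Each term is a soliton of amplitude $\eta_p$, polarized along $h_{p\mu}$ and centred on $|W_{p\mu}|=1$. For $L=1$, $N_1=2$ and constant $h_1$, the two centres lie at $\pm\eta_1^{-1}\log(2\eta_1|\beta_1t|)$ from the one-soliton line. This is the displacement found in \cite{MVS}. For $n=1$ the theorem recovers the decompositions of \cite{Sch,ZL}.

\begin{corollary}
A sequence of $N$ complex lines in $\mathbb C^n$ is the sequence of polarizations, from left to right, of some $N$th order positon if and only if no two consecutive lines are orthogonal.
\end{corollary}
\begin{proof}
Necessity follows from \eqref{step}. For sufficiency, suppose by induction that a germ $g$ produces the last $N-1$ lines, and let $P$ project orthogonally onto the first line. The germ $h=((\lambda-\lambda_1)I+2i\eta_1P)g$ has the nonzero value $2i\eta_1Pg(\lambda_1)$ on the first line, and one step turns $h$ into $g$.
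\end{proof}

\subsection{Hybrid solutions}
\textbf{Case 1: Different velocities.} Let $L=2$, with any orders $N_1,N_2$ and with constant vectors $h_1,h_2$ as in \cite{MVS}.

\begin{corollary}
The collision preserves all polarizations if and only if $h_1$ and $h_2$ are parallel or orthogonal. Otherwise each positon of order at least two is uniformly polarized when it is on the left, but not when it is on the right.
\end{corollary}
\begin{proof}
The left positon is polarized along its own constant vector. Write $h_2=h^\parallel+h^\perp$ relative to $h_1$. When positon 1 is on the left, its steps change $h_2$ into
\[
g(\lambda)=h^\perp+f(\lambda)h^\parallel,\qquad f(\lambda)=\left(\frac{\lambda-\lambda_1}{\lambda-\bar\lambda_1}\right)^{N_1}.
\]
If one of the two parts vanishes, $g$ is a scalar multiple of $h_2$. If neither does, $g(\lambda_2)$ is not parallel to $h_2$, since $|f(\lambda_2)|<1$. Moreover $f'(\lambda_2)\ne0$, so $g'(\lambda_2)$ is not a multiple of $g(\lambda_2)$. By \eqref{step}, the first two polarizations of positon 2 then differ. The same argument applies with the indices exchanged.
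\end{proof}

This accounts for the observation in \cite{MVS} that a soliton can suppress one of the two waves of a positon in one component.

\medskip\noindent
\textbf{Case 2: Equal velocities.} Now several indices are active on one ray. Theorem~\ref{main} approximates $q$ by an ordinary multi-soliton built from vectors $(1,W_p)$, with $|W_p|$ comparable to $e^{\eta_pX}|t|^{j_p}$. By (G1) and Lemma~\ref{sat}, an eigenvalue for which $|W_p|$ tends to $0$ or $\infty$ contributes no wave. So the waves lie at
\[
X=-(j/\eta_p)\log|t|+O(1),\qquad j=1-N_p,\,3-N_p,\dots,N_p-1.
\]
Two of them stay at bounded distance exactly when $j/\eta_p=j'/\eta_{p'}$. In particular, a soliton stays bound to a wave of a positon of the same velocity if and only if the order of the positon is odd.

\section{Solutions on the plane wave background: breather-positons}
We now take $c\ne0$ and consider an arm on which a single index $p$ is active. We drop this index from $N$, $m$, $\eta$, $\varphi$, $\psi$ and $E$. A \emph{fundamental wave} is a first order profile $D_0(\tilde c+\cS(K_1(\tilde v_a+\zeta\tilde v_b)))$, where $\tilde v_a,\tilde v_b$ are eigenvectors of $\tilde H(\lambda_p)$ for the two branches. It is localized near $|\zeta|=1$.

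\subsection{Interaction dynamics on regular arms}
Let $\beta=\partial_\lambda\varphi(\lambda_p;\be)\neq0$. Branches of the second kind have $\pi_{pa}=0$, so by (A3) we may suppose that $a$ is of the first kind. For such a branch write $v_{pa}(\lambda_p)=\gamma_av(\chi_a)$. Let $B_0$ be the part of the product \eqref{B} that comes from the passive eigenvalues.

\begin{theorem}\label{reg}
Let $\mu+\nu=N-1$. In the part of the sector where $j_p=\nu-\mu$, the following formulas hold up to $O(r^{-1}(\log r)^{2N_*-2})$, with $\tilde c$ given by \eqref{B} for $N_{pa}=\nu$, $N_{pb}=\mu$.

(a) If $b$ is of the first kind, $q$ is the breather
\[
D_0\left[I-\frac{(1+\bar\zeta)\left((\chi_a+\bk)^{-1}+\zeta(\chi_b+\bk)^{-1}\right)}
{\dfrac1{\chi_a-\bar\chi_a}+\dfrac\zeta{\chi_b-\bar\chi_a}+\dfrac{\bar\zeta}{\chi_a-\bar\chi_b}+\dfrac{|\zeta|^2}{\chi_b-\bar\chi_b}}\right]\tilde c,
\]
where
\[
\zeta=\frac{\mu!}{\nu!}\,\frac{(\beta rA_{ab})^\nu}{(-\beta rA_{ba})^\mu}\,\frac{\gamma_bB_0(\chi_b)}{\gamma_aB_0(\chi_a)}\,E,\qquad
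A_{ab}=\Lambda'(\chi_a)(\chi_a-\bar\chi_a)\frac{\chi_b-\chi_a}{\chi_b-\bar\chi_a}.
\]

(b) If $b$ is of the second kind, let $(0,\tilde h)$ be the value of $(\lambda-\lambda_p)^{-\mu}Tv_{pb}$ at $\lambda_p$. Then $q$ is the dark-bright soliton
\[
D_0\left[\tilde c+2\eta\,\frac{W-i(\chi_a+\bk)^{-1}\tilde c}{\eta/\im\chi_a+|W|^2}\right],
\]
where
\[
W=(-1)^\mu\frac{\mu!}{\nu!}(\beta r)^{\nu-\mu}\frac{\left(\Lambda'(\chi_a)(\chi_a-\bar\chi_a)\right)^\nu}{\gamma_aB_0(\chi_a)}\,E\,\tilde h.
\]
\end{theorem}
\begin{proof}
We have $\varepsilon_p=\beta(\lambda-\lambda_p)+\cdots$ and $\chi_{pa}'(\lambda_p)=1/\Lambda'(\chi_a)$. In case (a), Lemma~\ref{sat} shows that the value of $\varepsilon_p^{-\nu}Tv_{pa}$ at $\lambda_p$ is
\[
\gamma_aB_0(\chi_a)\left(\beta\Lambda'(\chi_a)(\chi_a-\bar\chi_a)\right)^{-\nu}\left(\frac{\chi_a-\chi_b}{\chi_a-\bar\chi_b}\right)^\mu\tilde v(\chi_a).
\]
The same holds with $(a,\nu)$ and $(b,\mu)$ exchanged. By \eqref{yhat}, $T\hat y_p$ at $\lambda_p$ is proportional to $y=\tilde v(\chi_a)+\zeta\tilde v(\chi_b)$. In case (b) the factor with exponent $\mu$ is absent, and $y=\tilde v(\chi_a)+(0,W)$. In both cases the approximation in \eqref{est} is $D_0(\tilde c+2\eta w\bar u/|y|^2)$. We evaluate $|y|^2$ by \eqref{inner} and the orthogonality of the two kinds.
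\end{proof}

For $n=2$ with all three branches present, the hull in (A3) is a triangle. If its arms are regular, an $N$th order breather-positon is therefore a Y-shaped pattern of $3N$ fundamental waves. When $c_1c_2\ne0$ and $k_1\neq k_2$, all three arms carry breathers. When one component of $c$ vanishes, one arm carries breathers and two carry dark-bright solitons. For $N=2$ these are the two scenarios explored graphically in \cite{MVS}.

In case (a), the other eigenvalues enter only through $B_0$, which does not depend on $\mu$. Hence a collision with a breather-positon of order $N'$ shifts all $N$ breathers equally, by $N'$ times the shift that the corresponding first order solution would cause.

\subsection{Critical arms}
\begin{theorem}\label{crit}
Let the arm have index $m\ge2$, let $\psi'(\lambda_p)\ne0$, and let $s_j$ be as in \eqref{sizes}.

(a) For $j\in J\setminus\{0\}$, the strip $\big|\log|Er^j|\big|\le\frac12\log r$ contains $s_j$ fundamental waves, centred on
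\begin{equation}\label{loglog}
\log|E|=-j\log r-j'\log\log r+O(1),\qquad j'=1-s_j,\,3-s_j,\dots,s_j-1.
\end{equation}
At each point of the strip, $q$ differs from one of these waves by $O(1/\log r)$ as $r\to\infty$.

(b) If $0\in J$, the cluster $j=0$, of order $s_0$, does not split. Its approximation in \eqref{est} is $D_0F(X,r)$, where $F$ is periodic or constant in $r$ and tends exponentially to constant vectors as $X\to\pm\infty$, uniformly in $r$.
\end{theorem}
\begin{proof}
By Lemma~\ref{sat}(b) and \eqref{yhat},
\[
T\hat y_p=\tilde v_a+\kappa_jr^jE\,e^{X\psi}\,\tilde v_b,
\]
where $\tilde v_a,\tilde v_b$ are nonvanishing eigenvector germs that do not depend on $(x,t)$ within the cluster.

In (a), $|X|$ is comparable to $\log r$ throughout the strip, and $\psi$ is a local coordinate. Apply Lemma~\ref{split} a second time, with order $s_j$, index $1$, $\varepsilon=\psi$, $R=X$ and $G=1$, and with $\kappa_jr^jE$ in place of $E$. Then apply (G1) and Lemma~\ref{sat} on the background $\tilde c$. Up to $O(1/|X|)$ we obtain a fundamental wave with $|\zeta|$ a positive constant times $|E|r^j|X|^{j'}$. This gives \eqref{loglog}.

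In (b), $r$ enters only through $\exp(r\varphi(\lambda_p;\be))$, whose exponent is purely imaginary. As $X\to\pm\infty$, the Taylor coefficients of $Ee^{X\psi}$ or of its reciprocal decay exponentially. The limits follow from (G3) and (G1).
\end{proof}

Measure distances by $\log|E|$. On a regular arm, neighbouring waves are $2\log r+O(1)$ apart. For $m=2$, Theorem~\ref{crit} gives instead:
\begin{itemize}
\item If $N$ is odd, there are $N$ single waves, $\log r+O(1)$ apart.
\item If $N\equiv0\pmod4$, there are $N/2$ pairs. The members of each pair are $2\log\log r+O(1)$ apart.
\item If $N\equiv2\pmod4$, the same holds, except that the central pair stays bound.
\end{itemize}
It remains to show that this case occurs.

\begin{theorem}\label{exist}
Let $n=2$, $\alpha\neq0$, $L=1$, $N\ge2$, and
\[
c=(\sqrt5,\sqrt5),\qquad k_{1,2}=\frac1{6\alpha}\pm1,\qquad\lambda_1=-\frac1{6\alpha}+\frac{11\sqrt{11}}6\,i.
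\]
Then (A1) and (A3) hold. One pair of branches has an arm of index $2$, with $\psi'(\lambda_1)\ne0$ and with velocity $V=\frac1{12\alpha}+\frac{197}4\alpha$. Every nearby $(\alpha,c,\bk)$ also has an eigenvalue with an arm of index $2$ and $\psi'\ne0$.

For the displayed values, if $N=2$ and only these two branches are present, then $q=D_0F(x-Vt)$ exactly, with $F$ nonconstant.
\end{theorem}
\begin{proof}
Put $\chi=-\frac1{6\alpha}+iz$ and $\lambda=-\frac1{6\alpha}+i\omega$. The equation $\Lambda(\chi)=\lambda$ becomes
\[
\omega=z+\frac{10z}{z^2+1},\qquad\text{that is,}\qquad z^3-\omega z^2+11z-\omega=0.
\]
At $\lambda_1$ its roots are $z_0=\sqrt{11}/3$, $z_a=\sqrt{11}/2$ and $z_b=\sqrt{11}$, so (A1) holds. Up to an imaginary term common to all branches,
\[
\theta=-zx+\left(\alpha z^3+\left(\tfrac1{12\alpha}+30\alpha\right)z\right)t.
\]
Three distinct points $(z,z^3)$ are collinear only if their abscissas sum to zero. This gives (A3).

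Regard the roots as functions of $\lambda$. Then
\[
\varphi=-(z_b-z_a)\left[x-\left(\tfrac1{12\alpha}+30\alpha+\alpha Y\right)t\right],\qquad Y=z_a^2+z_az_b+z_b^2.
\]
By Vieta's formulas,
\[
Y=\omega(\omega-z_0)-11=\frac{10z_0^2(z_0^2+11)}{(z_0^2+1)^2}-11,\qquad
\frac{dY}{dz_0}=\frac{20z_0(11-9z_0^2)}{(z_0^2+1)^3}.
\]
At $\lambda_1$ we have $Y=77/4$, and $dY/dz_0$ has a simple zero. Since $z_0-\sqrt{11}/3$ is a local coordinate, the function
\begin{equation}\label{double}
\varphi(\lambda;V,1)=\alpha(z_b-z_a)\left(Y-\tfrac{77}4\right)
\end{equation}
has a zero of multiplicity exactly two at $\lambda_1$. So the index is $2$. The derivative $d\omega/dz$ equals $-11/45$ at $z_a$ and $11/36$ at $z_b$. Hence $d(z_b-z_a)/d\omega=81/11$, and $\psi'(\lambda_1)\neq0$ for $\be'=(1,0)$.

Now vary the velocity and the parameters $(\alpha,c,\bk)$. By the implicit function theorem, the nondegenerate critical point of $\varphi(\cdot\,;V,1)$ persists as a smooth function $\lambda(V)$ of the velocity and the parameters. At the displayed values,
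\[
\frac{d}{dV}\re\varphi(\lambda(V);V,1)=-(z_b-z_a)\neq0.
\]
So the equation $\re\varphi(\lambda(V);V,1)=0$ can be solved for $V$ at all nearby parameters. The remaining conditions are open.

Finally let $N=2$, with only the branches $a,b$ present. By \eqref{double}, $\varphi\equiv-(z_b-z_a)(x-Vt)$ modulo $(\lambda-\lambda_1)^2$. Hence $\mathcal K_1$ in \eqref{sol} depends on $x-Vt$ alone. By Lemma~\ref{sat}, the first component of $F$ has the limits $\sqrt5\,e^{-4i\arctan z_a}$ and $\sqrt5\,e^{-4i\arctan z_b}$ at the two ends, and these differ.
\end{proof}

The last solution is a second order breather-positon whose two intensities travel without change of shape for all time. The proof shows the reason: along the line $\re\lambda=-1/(6\alpha)$, the velocity of the fundamental wave has an extremum at $\lambda_1$, so the two merging waves have the same velocity to first order.

\section{Conclusion}
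We have resolved the degenerate solutions of the CH equation of every order, with a uniform error bound, on the zero background and on plane waves. The splitting of an arm is governed by its index $m$. Writing $N=Mm+\rho$, the arm breaks into clusters whose sizes alternate between $\rho$ and $m-\rho$. The familiar logarithmic law is the case $m=1$, for which we have given all positions, phases and polarizations. The case $m=2$ occurs for an open set of two-component plane waves. It produces halved spacings, doubly logarithmic separation and permanently bound pairs.

The results concern exact solutions and say nothing about their stability. Assumptions (A1)--(A3) leave out rogue wave eigenvalues, branch coefficients that vanish at the eigenvalue, triple ties between branches, and pairs of branches with identical growth rates. Theorems~\ref{main} and \ref{crit} cover every index, but we do not know whether an index $m\ge3$ occurs for $n=2$.

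\end{document}
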